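\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calC{\mathcal{C}}
\def\calH{\mathcal{H}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calW{\mathcal{W}}
\def\bx{\mathbf{x}}
\def\ov{\overline}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Large affine spaces of Hermitian forms over division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
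\maketitle

\begin{abstract}
Let $D$ be a finite-dimensional division algebra with involution over a field $\F$ that is infinite or large enough. We determine the structure of the $\F$-affine spaces of nondegenerate Hermitian forms on $D^n$ that have the greatest dimension. Such a space decomposes uniquely into a wing, of a known type, and an irreducible core. We prove that a core of rank at least $4$ exists only if $D$ is a composition algebra, and that it is then defined by one identity $\mathrm{tr}\,s(x,b(x))=q(x)$, where the operator $b$ belongs to one of three explicit families and $q$ is a nonisotropic quadratic form. The threshold $4$ is sharp: in rank $3$ the problem involves the rational points of elliptic curves. If $D$ has degree at least $3$, every core has rank at most $2$. Apart from the cores of rank $2$ and $3$, small finite fields and one case in characteristic $2$, this settles a problem of de Seguins Pazzis on central simple algebras with involution.
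\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Let $(A,\sigma)$ be a central simple algebra with involution, of either kind. Consider the affine subspaces of $\Sym(A,\sigma)$, or of $\Alt(A,\sigma)$, that consist of units. What do the largest ones look like? De Seguins Pazzis raises this question in \cite{symplectic} and doubts that it has a reasonable general answer. He solves it, up to congruence, for the alternating matrices over a field.

For algebras without involution the answer was already known. The algebra $\mathrm{M}_n(\F)$ is treated in \cite{Quinlan,givenrank,nonsingular}, and arbitrary simple algebras in \cite{units}. In the presence of an involution, dimension bounds were obtained by Rubei \cite{Rubei} for real symmetric and complex Hermitian matrices, and in \cite{alt} for alternating matrices. The purpose of this article is to show that the general classification problem does have an answer, whatever the index of $A$ and the type of $\sigma$.

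We use the language of forms. Throughout, $D$ is a division ring of finite dimension $d$ over a central subfield $\F$, which need not be the whole center, and $\delta\mapsto\delta^*$ is an $\F$-linear involution of $D$. Set
$$E:=\{\delta+\delta^*\mid\delta\in D\},\qquad \Lambda:=\{\delta\in D:\delta+\delta^*=0\},\qquad e:=\dim_\F E,$$
so that $\dim_\F\Lambda=d-e$. \emph{We assume that $1\in E$.} Let $V$ be a right $D$-vector space of dimension $n$. We denote by $\calH(V)$ the $\F$-vector space of the biadditive maps $s:V^2\to D$ such that
$$s(x\alpha,y\beta)=\alpha^*s(x,y)\beta,\qquad s(y,x)=s(x,y)^*,\qquad s(x,x)\in E.$$
The last condition is automatic in characteristic other than $2$.

Writing $A=\End_D(V)$ identifies $\Sym(A,\sigma)$ and $\Alt(A,\sigma)$ with spaces of $\pm1$-Hermitian forms, and the units with the nondegenerate forms \cite[\S\S2 and 4]{KMRT}. After the forms are multiplied by a suitable scalar, and the involution of $D$ is changed accordingly, each of these spaces becomes some $\calH(V)$, with two exceptions. One is the space of alternating matrices over a field, which is the subject of \cite{symplectic}. The other is $\Sym(A,\sigma)$ for an involution of the first kind in characteristic $2$, which we do not treat.

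An $\F$-affine subspace of $\calH(V)$ is \textbf{nondegenerate} when all its elements are, and \textbf{optimal} when its dimension is the greatest among such subspaces. We call $n$ its \textbf{rank}. \textbf{Congruence} refers to the action of $\GL(V)$. \emph{We always assume that}
$$|\F|>(n+2)d.$$
This is no restriction when $D$ is noncommutative, since $\F$ is then infinite.

\subsection{Reducing the problem to the irreducible case}

By a \textbf{composition algebra} we mean $\F$, a separable quadratic extension of $\F$, or a quaternion division algebra over $\F$. Its standard involution is written $\delta\mapsto\ov\delta$. We first recall the result for algebras without involution. The purely inseparable case of \cite{units} is absent because $1\in E$.

\begin{theo}[de Seguins Pazzis \cite{units}]\label{theo:wings}
If $|\F|\geq kd$, the greatest dimension of an $\F$-affine subspace of $\mathrm{M}_k(D)$ included in $\GL_k(D)$ is
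$$\omega(k):=k(d-1)+d\tbinom k2.$$
Up to equivalence $\calW\mapsto P\calW Q$, a space of that dimension is block upper-triangular, with arbitrary entries above the diagonal blocks. If $D$ is not a composition algebra, the diagonal blocks have size $1$ and range over affine hyperplanes of $D$ that miss $0$. Otherwise, each one ranges over a translate of the space of all matrices $M-\ov M^T$.
\end{theo}

The following terminology comes from \cite{symplectic}. Let $\calS$ be nondegenerate. A $D$-subspace $W$ of $V$ is \textbf{adapted} if it has the same orthogonal $W^\perp$ under all the forms of $\calS$, and $W\subseteq W^\perp$. The space $\calS$ is \textbf{irreducible} if only $\{0\}$ is adapted. For $\calW\subseteq\mathrm{M}_k(D)$ and $\calC\subseteq\calH(D^{n-2k})$, let $\calW\bullet\calC$ be the set of all Gram matrices
$$\begin{bmatrix}0&0&M\\0&C&X\\M^*&X^*&Y\end{bmatrix}\quad\text{with } M\in\calW,\ C\in\calC,\ X\in\mathrm{M}_{n-2k,k}(D),\ Y\in\calH(D^k).$$

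\begin{theo}[Core-Wing Decomposition]\label{theo:corewing}
The optimal subspaces of $\calH(D^n)$ are the spaces congruent to some $\calW\bullet\calC$, where $\calW\subseteq\GL_k(D)$ is an affine space of dimension $\omega(k)$ and $\calC$ is irreducible and optimal. The integer $k$, the equivalence class of the \textbf{wing} $\calW$ and the congruence class of the \textbf{core} $\calC$ form a complete set of invariants.
\end{theo}

\subsection{The structure of irreducible optimal spaces}

Fix a nonzero $\F$-linear form $\tau$ on $D$ with $\tau(\alpha\beta)=\tau(\beta\alpha)$ and $\tau(\alpha^*)=\tau(\alpha)$. To obtain one, compose the reduced trace, the trace from the center $Z$ to its fixed field $Z_0$, and a nonzero linear form on $Z_0$. For a composition algebra we always take $\tau(\delta)=\delta+\ov\delta$, and we set $\rho(\delta):=(\ov\delta)^*$. Then $\rho$ is an automorphism of $D$ whose square is the identity.

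As $1\in E$, there are three possibilities for the involution of a composition algebra, and the last two require a characteristic other than $2$. To each we attach a family of $\F$-linear operators $b$ of $V$.

\begin{Def}\label{def:standard}
\textbf{Type A.} The involution is the standard one, so $E=\F$. We take $b(x)=a(x)+x\mu$ with $a\in\End_D(V)$ and $\mu\in D$, and we set $t:=-\tau(\mu)$. The operator $b$ is \textbf{standard} when $a$ is annihilated by a polynomial $p=X^2-tX+c\in\F[X]$ such that:
\begin{itemize}
\item either $p$ has no root in $D$;
\item or $p$ has two distinct roots in $\F$, and the dimensions of the two eigenspaces of $a$ differ by at most $1$ (the \textbf{split} case).
\end{itemize}

\textbf{Type B.} $D$ is a quaternion algebra with an orthogonal involution, so $\Lambda=\F i$ and $\rho(\delta)=i\delta i^{-1}$ for a pure quaternion $i$. We take $b(x)=a(x)i$ with $a\in\End_D(V)$. It is \textbf{standard} when $a^2$ is a nonsquare of $\F$.

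\textbf{Type C.} $D$ is a quadratic extension of $\F$ and the involution is the identity. We take $b$ antilinear: $b(x\delta)=b(x)\ov\delta$. It is \textbf{standard} when $b^2\in\F^\times$.

Let $b$ be standard, and let $s_0\in\calH(V)$ be such that the quadratic form $q:x\mapsto\tau(s_0(x,bx))$ is nonisotropic. The associated \textbf{standard space} is
$$\calS(b,q):=\{s\in\calH(V):\ \forall x\in V,\ \tau(s(x,bx))=q(x)\}.$$
\end{Def}

We write $R_\lambda$ for the operator $x\mapsto x\lambda$.

\begin{theo}\label{theo:standard}
Let $n\geq2$. Every standard space is optimal and irreducible. Two standard spaces $\calS(b,q)$ and $\calS(b',q')$ are congruent if and only if $g^{-1}b'g=cb+R_\lambda$ and $q'\circ g=cq$ for some $g\in\GL(V)$, $c\in\F^\times$ and $\lambda\in\Lambda$.
\end{theo}

Our main result is the converse.

\begin{theo}\label{theo:main}
Let $\calS$ be an irreducible optimal subspace of $\calH(V)$, with $n\geq4$. Then $D$ is a composition algebra over $\F$ and $\calS$ is a standard space.
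\end{theo}

In characteristic other than $2$, the congruence classes are governed by Hermitian forms. For $\gamma\in\F^\times$, define an algebra with involution $B_\gamma:=D\oplus jD$ by $j^2=\gamma$, $\delta j=j\rho(\delta)$ and $j^*=j$. Let $\pi$ be its projection onto $D$. Call a right $B_\gamma$-module standard when $x\mapsto xj$ is a standard operator.

\begin{theo}[Refined classification]\label{theo:refined}
Let $n\geq4$ and let $D$ be a composition algebra of characteristic other than $2$. Let $\gamma$ range over representatives of the square classes of $\F^\times$. The congruence classes of irreducible optimal spaces of rank $n$ correspond bijectively to the pairs $(\gamma,H)$, where $H$ is a Hermitian form on a standard $B_\gamma$-module of dimension $n$ over $D$ such that $x\mapsto\tau(\pi(H(x,x)j))$ is nonisotropic. Here $H$ is taken up to isometry and up to the automorphism $j\mapsto-j$.
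\end{theo}

For algebras of higher degree the cores are smaller still.

\begin{theo}\label{theo:degree3}
If $D$ has degree at least $3$ over its center, then every irreducible optimal space has rank at most $2$.
\end{theo}

For such $D$ and for odd $n$, Theorems \ref{theo:wings}, \ref{theo:corewing} and \ref{theo:degree3} therefore list all the optimal spaces. In a suitable basis, the entries above the antidiagonal vanish and those below it are free, subject to symmetry. Each antidiagonal entry ranges over an affine hyperplane that misses $0$, of $E$ for the middle entry and of $D$ for the others.

\subsection{Examples, and the small ranks}

We shall see in Section \ref{section:basics} that the optimal spaces of rank $n$ have dimension
$$f(n):=d\lfloor n^2/4\rfloor+(e-1)\lceil n/2\rceil.$$

Over $\R$ all three types occur in every rank $n\geq 2$. Type A gives the matrices $\left[\begin{smallmatrix}I_k&X\\X^*&-I_l\end{smallmatrix}\right]$ over $\R$, $\C$ or $\mathbb H$, with $|k-l|\leq1$. Writing $\mathrm S_n$ for symmetric matrices, type B gives the space $iI_n+\mathrm S_n(\C)j$ of skew-Hermitian quaternionic matrices, and type C gives the space $I_n+i\,\mathrm S_n(\R)$ of complex symmetric matrices.

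Theorem \ref{theo:main} fails in rank $3$, for a Diophantine reason. Take $D=\F$ and $a_2,a_4\in\F$ with $a_4(a_2^2-4a_4)\neq0$. The matrices
$$\begin{bmatrix}-z&0&1\\0&1&y\\1&y&a_2+a_4z\end{bmatrix},\qquad (y,z)\in\F^2,$$
form an affine space of dimension $2=f(3)$, and their determinant is $y^2z-1-a_2z-a_4z^2$. This space is thus optimal exactly when the elliptic curve
$$Y^2Z=X^3+a_2X^2Z+a_4XZ^2$$
has no rational point besides the two with $X=0$. This happens for $\F=\mathbb Q$, $a_2=0$ and $a_4=1$. The space is then neither reducible nor standard, since the determinant would have degree $0$ or $2$ in those cases.

There are nonstandard cores of rank $2$ as well. Let $D$ be a field with $d\geq3$ and the identity involution, and let $K/D$ be a quadratic extension. Take the forms $\mathrm{Tr}_{K/D}(\lambda xy)$ on $K$, where $\lambda$ ranges over an $\F$-affine hyperplane of $K$ that misses $0$. They make up a nondegenerate space of dimension $2d-1=f(2)$ with no common isotropic vector. We do not attempt to list the cores of rank $2$ or $3$.

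\subsection{Strategy, and structure of the article}

Section \ref{section:basics} adapts the induction of \cite{alt}, with attention to its equality case. At a general vector $x$, the translation space of an optimal space satisfies a single nontrivial relation $\tau(u(x,y))=0$, and $y$ is a rational function of $x$. Section \ref{section:corewing} proves Theorem \ref{theo:corewing} and gives a numerical test for adapted subspaces. Section \ref{section:standard} studies the standard spaces.

As in \cite{units,symplectic}, the main issue is whether $y$ can be chosen \emph{linear} in $x$. Such a linear map is called an alternator. Section \ref{section:alternators} shows that a nontrivial alternator forces $D$ to be a composition algebra. Section \ref{section:key} constructs one from the first three derivatives of $y$. The Taylor expansion replaces the generic matrix identities of Atkinson \cite{Atkinson} used in \cite{symplectic}, and its step-by-step normalization is in the spirit of \cite{GH}. This argument does not use the classification in lower rank, which matters in view of the examples above. Section \ref{section:end} completes the proof of Theorem \ref{theo:main}, and Section \ref{section:degree3} proves Theorem \ref{theo:degree3}.

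\section{Basics on spaces of Hermitian forms}\label{section:basics}

Subspaces of $V$ are measured over $D$ when they are $D$-subspaces. All other dimensions are over $\F$.

\subsection{The bracket}

The form $(\alpha,\beta)\mapsto\tau(\alpha\beta)$ is nondegenerate and $\tau((\alpha+\alpha^*)\lambda)=\tau(\alpha(\lambda+\lambda^*))$. Hence $\Lambda$ is the orthogonal of $E$. Polarizing and replacing one variable $y$ with $y\delta$ also gives, for $u\in\calH(V)$ and $\lambda\in D\smallsetminus\Lambda$,
\begin{equation}\label{eq:polar}
\bigl(\forall x\in V,\ \tau(u(x,x)\lambda)=0\bigr)\ \Longrightarrow\ u=0.
\end{equation}

Let $\calS=s_0+S$ be a nondegenerate space with translation space $S$. For $x,y\in V$, let $[x,y]$ be the linear form $u\mapsto\tau(u(x,y))$ on $S$. Then
$$[x,y]=[y,x],\qquad[x\delta,y]=[x,y\delta^*],\qquad[x,x\lambda]=0\quad(\delta\in D,\ \lambda\in\Lambda).$$
We write $[W,V]$ for the span of the brackets $[w,v]$, and we set
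$$Y(x):=\{y:[x,y]=0\},\qquad r(x):=\dim[x,V],\qquad S_x:=\{u\in S:u(x,-)=0\}.$$
The space $S_x$ is the annihilator of $[x,V]$, so $r(x)=\dim S-\dim S_x=nd-\dim_\F Y(x)$. The \textbf{radical} of $S$ is $\{x:r(x)=0\}$.

Let $x\neq0$. No $u\in S$ satisfies $u(x,-)=s_0(x,-)$, so duality gives
\begin{equation}\label{eq:partner}
\exists\,y\in Y(x):\quad\tau(s_0(x,y))\neq0.
\end{equation}
Such a $y$ is not in $x\Lambda$, whence $r(x)\leq(n-1)d+e-1$. We call $x$ \textbf{regular} when equality holds, that is, when $\dim_\F Y(x)=d-e+1$. Note that for $n\geq2$,
$$f(n)-f(n-2)=(n-1)d+e-1\qquad\text{and}\qquad f(n)-f(n-1)\geq d\lfloor n/2\rfloor.$$

\subsection{Good vectors}

A \textbf{generic vector} $\bx$ of $V$ has independent indeterminates as its coordinates over $\F$. When we use one, scalars are tacitly extended to the corresponding field of rational functions, over which $D$ remains a division ring. Cramer's rule gives the following.

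\begin{lemma}[Lifting Lemma]
Let $M$ be a matrix of polynomials on $V$, and let $x\in V$ satisfy $\rk M(x)=\rk M(\bx)$. Every vector of $\Ker M(x)$ is the value at $x$ of a rational map $v$, defined at $x$, such that $M(\bx)v(\bx)=0$.
\end{lemma}

Call $x\neq0$ \textbf{good} if the maps $u\mapsto u(x,-)$ and $u\mapsto u(x,x)$ on $S$ have the same ranks at $x$ as at $\bx$. This holds wherever a certain product of two minors is nonzero. That product has degree at most $nd+2e<|\F|$, so good vectors exist.

Let $x$ be good and $y\in Y(x)$. Lift $y$ and expand the result at $x$. We obtain a formal series $y(h)=\sum_{k\geq0}y_k(h)$, with $y_0=y$ and $y_k$ homogeneous of degree $k$, such that $[x+h,y(h)]=0$. Any such series will be called an \textbf{expansion} of $y$. It satisfies
\begin{equation}\label{eq:taylor}
[x,y_{k+1}(h)]+[h,y_k(h)]=0\qquad(k\geq0).
\end{equation}

\begin{prop}\label{prop:descent}
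The optimal spaces of rank $n$ have dimension $f(n)$. If $\calS$ is optimal, $n\geq2$ and $x$ is good, then:
\begin{enumerate}[(i)]
\item $Y(x)=\F y\oplus x\Lambda$ for some $y\notin xD$, and the same holds for $\bx$;
\item the plane $P:=xD\oplus yD$ is included in the radical of $S_x$;
\item $S_x$ is the translation space of an optimal subspace of $\calH(V/P)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove $\dim S\leq f(n)$ by induction, the cases $n\leq1$ being obvious. Let $n\geq2$ and let $x$ be good.

Assume first that $S(x,x)\neq E$. Then $\tau(S(x,x)\lambda)=0$ for some $\lambda\notin\Lambda$. Lift $\lambda$ to a series $\lambda(h)$ with $\tau(u(x+h,x+h)\lambda(h))=0$ for all $u\in S$. Let $u\in S$ satisfy $u(x,x)=0$. The terms of degree $1$ give $\tau(u(x,h)(\lambda+\lambda^*))=0$, so $u(x,-)=0$. Those of degree $2$ then give $\tau(u(h,h)\lambda)=0$, so $u=0$ by \eqref{eq:polar}. Hence $\dim S\leq e-1<f(n)$.

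Assume now that $S(x,x)=E$, which means $Y(x)\cap xD=x\Lambda$. Choose $s\in\calS$ with $s(x,x)=0$, and $y$ as in \eqref{eq:partner}. Then $s(x,y)\neq0$, so $P=xD+yD$ is a plane on which $s$ is nondegenerate. Evaluating \eqref{eq:taylor} with $k=0$ on $S_x$ gives (ii). Therefore $s+S_x$ restricts injectively to a nondegenerate space on the $s$-orthogonal of $P$, which is isomorphic to $V/P$. Thus
$$\dim S=r(x)+\dim S_x\leq(n-1)d+e-1+f(n-2)=f(n).$$
Equality forces (i) for $x$, and (iii). Statement (i) for $\bx$ follows because $x$ is good.

Finally, take $k=\lfloor n/2\rfloor$, a triangular wing $\calW$ of dimension $\omega(k)$, and an optimal $\calC$ of rank $0$ or $1$. Then $\calW\bullet\calC$ has dimension $f(n)$, by identity \eqref{eq:count} below.
\end{proof}

\section{The core-wing decomposition, and a test for adapted subspaces}\label{section:corewing}

For $D$-subspaces $W\subseteq N$ with $\dim W=\dim V/N=k$, set
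$$\calN(W,N):=\{u\in\calH(V):u(W,V)=u(N,N)=0\}.$$
This space corresponds to the blocks $X$ and $Y$ of $\calW\bullet\calC$. Its dimension is $k(n-2k)d+ke+d\binom k2$, whence
\begin{equation}\label{eq:count}
f(n)=\omega(k)+f(n-2k)+\dim\calN(W,N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:corewing}]
Let $W$ be adapted to an optimal space $\calS$, with dimension $k$. In a basis compatible with $W\subseteq W^\perp$ we have $\calS\subseteq\calW\bullet\calC$, where $\calW$ represents the induced pairings on $W\times V/W^\perp$ and $\calC$ the induced forms on $W^\perp/W$. All of these are nondegenerate. By \eqref{eq:count} and Theorem \ref{theo:wings}, the inclusion is an equality, $\dim\calW=\omega(k)$ and $\calC$ is optimal. Conversely, every such $\calW\bullet\calC$ is optimal by \eqref{eq:count}.

In particular, $S$ contains $(x,y)\mapsto\xi(x)^*\xi(y)$ for every $D$-linear form $\xi$ that vanishes on $W^\perp$. Any other adapted subspace $W'$ is totally isotropic for these forms, so $W'\subseteq W^\perp$ and $W+W'$ is adapted. Hence there is a greatest adapted subspace. The subspaces adapted to $\calC$ correspond to those adapted to $\calS$ that include $W$, so $\calC$ is irreducible exactly when $W$ is the greatest one. This proves existence and uniqueness. A block-diagonal change of basis shows that the invariants determine the congruence class.
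\end{proof}

The second half of the next proof is a variant of the Invariant Subspace Lemma of \cite{symplectic}.

\begin{lemma}\label{lemma:test}
Let $\calS$ be optimal, and let $W$ be a $k$-dimensional $D$-subspace that is totally isotropic for some $s\in\calS$. Then $\dim[W,V]\geq\omega(k)$, and if equality holds then $W$ is adapted.
\end{lemma}

\begin{proof}
Let $N$ be the $s$-orthogonal of $W$, and $S_W:=\{u\in S:u(W,V)=0\}$. The forms of $s+S_W$ induce nondegenerate forms on $N/W$. So the map $S_W\to\calH(N/W)$ has rank at most $f(n-2k)$, and its kernel lies in $\calN(W,N)$. Since $\dim S_W=f(n)-\dim[W,V]$, identity \eqref{eq:count} gives the inequality. It also shows that $\calN(W,N)\subseteq S$ when equality holds.

In that case, let $s'\in\calS$ and suppose that $s'(x,W)=0$ for some $x\notin N$. Write $V=xD\oplus N'$ with $N\subseteq N'$, and define $u\in\calH(V)$ by $u(N',N')=0$ and $u(x,-)=s'(x,-)$. Then $u\in\calN(W,N)$, and $s'-u$ is a degenerate element of $\calS$. This is absurd. Hence the $s'$-orthogonal of $W$ is included in $N$, and so it equals $N$.
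\end{proof}

\begin{cor}\label{cor:small}
Let $\calS$ be optimal, $n\geq2$ and $v\in V\smallsetminus\{0\}$.
\begin{enumerate}[(i)]
\item If $r(v)<d\lfloor n/2\rfloor$, then $s(v,v)=0$ for all $s\in\calS$.
\item If $r(v)<d$, then $r(v)=d-1$ and $vD$ is adapted.
\end{enumerate}
In particular, the radical of $S$ is zero if $d>1$ or if $\calS$ is irreducible.
\end{cor}

\begin{proof}
If $s(v,v)\neq0$, then $s+S_v$ restricts injectively to a nondegenerate space on the $s$-orthogonal of $v$, so $r(v)\geq f(n)-f(n-1)$. This proves (i). For (ii), apply Lemma \ref{lemma:test} to $vD$.
\end{proof}

\section{Analysis of the standard spaces}\label{section:standard}

Let $b$ be of type A, B or C, standard or not. Then
\begin{equation}\label{eq:semi}
b(x\delta)=b(x)\rho(\delta)+x\kappa(\delta)
\end{equation}
for an $\F$-linear map $\kappa:D\to D$ with $\kappa(1)=0$. We call $b$ \textbf{semilinear} if $\kappa=0$. Let $S_b$ be the space of the $u\in\calH(V)$ such that $\tau(u(x,bx))=0$ for all $x$. Polarizing and replacing $y$ with $y\delta$, we find that the elements of $S_b$ satisfy
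\begin{equation}\label{eq:adj}
\begin{array}{ll}
u(ax,y)+u(x,ay)=t\,u(x,y)&\text{in type A,}\\
u(ax,y)=u(x,ay)&\text{in type B,}\\
u(x,by)=-\ov{u(bx,y)}&\text{in type C.}
\end{array}
\end{equation}
Taking $y=x$ shows that these identities characterize $S_b$.

Suppose that the characteristic is not $2$, that $b$ is semilinear and that $b^2=\gamma\in\F^\times$. Then $S_b$ is the $(-1)$-eigenspace of the involution $\theta$ of $\calH(V)$ given by
$$(\theta s)(x,y):=\gamma^{-1}\rho(s(bx,by)).$$
So each coset of $S_b$ contains exactly one form $s_+$ fixed by $\theta$, that is, such that
\begin{equation}\label{eq:plus}
s_+(x,by)=\rho(s_+(bx,y)).
\end{equation}

A nonzero vector $x$ will be called an \textbf{eigenvector} if $bx\in xD$.

\begin{lemma}\label{lemma:dimSb}
If $b$ is standard, then $\dim S_b=f(n)$. If moreover $x\neq0$ is not an eigenvector, then $\dim(S_b)_x=f(n-2)$.
\end{lemma}

\begin{proof}
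In type A, suppose that $p$ has two distinct roots in $\F$, with eigenspaces $V_1,V_2$ of dimensions $n_1,n_2$. Then \eqref{eq:adj} says that $V_1$ and $V_2$ are totally isotropic, so
\begin{equation}\label{eq:split}
\dim S_b=d\,n_1n_2.
\end{equation}
This equals $f(n)$ if $|n_1-n_2|\leq1$, and is smaller otherwise.

If $p$ has no root in $D$, then $V$ has a basis $(x_1,\dots,x_m,ax_1,\dots,ax_m)$. By \eqref{eq:adj}, the Gram matrices of $S_b$ are the $\left[\begin{smallmatrix}M&C\\C^*&cM\end{smallmatrix}\right]$ with $M\in\calH(D^m)$ and $C+C^*=tM$. As $C\mapsto C+C^*$ maps $\mathrm M_m(D)$ onto $\calH(D^m)$, the dimension is $dm^2=f(n)$.

In type B, extend scalars to an algebraic closure $\ov\F$. Then $\calH(V)$ becomes the space of symmetric forms in $2n$ variables, and $a$ has two conjugate eigenvalues, each of multiplicity $n$. Identity \eqref{eq:adj} says that the eigenspaces are orthogonal, so $\dim S_b=n(n+1)=f(n)$.

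In type C, $\theta$ is an antilinear involution of the $D$-vector space $\calH(V)$, so $\dim S_b=n(n+1)/2=f(n)$.

For the last statement, the plane $P=xD+(bx)D$ is $b$-stable, and $b$ induces a standard operator $\ov b$ on $V/P$. By \eqref{eq:adj}, $P$ lies in the radical of $(S_b)_x$, so this space is $S_{\ov b}$.
\end{proof}

We can now prove the first assertion of Theorem \ref{theo:standard}. The space $\calS(b,q)=s_0+S_b$ is nondegenerate because $q$ is nonisotropic, and it is optimal by Lemma \ref{lemma:dimSb}. Suppose that a nonzero vector $w$ lies in an adapted subspace $W$. Since $s_0(w,w)=0$ and $q(w)\neq0$, it is not an eigenvector, so it is regular and $r(w)\geq(n-1)d$. On the other hand, the $s(w,-)$ with $s\in\calS(b,q)$ form an affine space of nonzero linear forms on $V/W^\perp$. Hence $r(w)<d\dim W\leq(n-1)d$, a contradiction.

\section{Optimal spaces with a nontrivial alternator}\label{section:alternators}

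An \textbf{alternator} of $S$ is an operator $b\in\End_\F(V)$ such that $[x,bx]=0$ for all $x$. It then satisfies $[x,bz]=-[z,bx]$. The operators $R_\lambda$ with $\lambda\in\Lambda$ are the \textbf{trivial} alternators. If $w=bz\neq0$, then $Y(w)$ includes $\Ker b\oplus\F z$. Therefore
\begin{equation}\label{eq:image}
r(w)\leq\rk_\F b-1\qquad\text{for all nonzero }w\in\im b.
\end{equation}

\emph{In this section $\calS$ is optimal, $n\geq2$, and the radical of $S$ is zero.} By \eqref{eq:image}, no alternator has rank $1$ over $\F$.

\subsection{Uniqueness of the alternator}

\begin{lemma}\label{lemma:unique}
No nonzero alternator vanishes at a regular vector. Hence the alternators, taken modulo the trivial ones, form a space of dimension at most $1$.
\end{lemma}

\begin{proof}
Let $x$ be regular and let $b$ be an alternator with $bx=0$. Then $\im b\subseteq Y(x)$, so $\rk_\F b\leq d-e+1$. By \eqref{eq:image}, every nonzero $w\in\im b$ has $r(w)\leq d-e<r(x)$, and hence $w\notin x\Lambda$. As $x\Lambda$ is a hyperplane of $Y(x)$, we get $\rk_\F b\leq1$, so $b=0$. Evaluation at $x$ therefore embeds the space of alternators in $Y(x)$.
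\end{proof}

It follows that two standard spaces $\calS(b,q)$ and $\calS(b',q')$ are equal if and only if $b'=cb+R_\lambda$ and $q'=cq$ for some $c\in\F^\times$ and $\lambda\in\Lambda$. This completes the proof of Theorem \ref{theo:standard}.

\subsection{Composition algebras}

We use Kaplansky's theorem \cite{Kaplansky} in the following form. If $D$ carries a nonisotropic multiplicative quadratic form $N$ over $\F$, then either $D$ is a composition algebra and $N(\delta)=\delta\ov\delta$, or $D$ is a purely inseparable field extension of $\F$ in characteristic $2$. The second case would give $E=0$, so it cannot occur here.

\begin{prop}\label{prop:composition}
If $S$ has a nontrivial alternator $b$, then $D$ is a composition algebra and $b$ is of type A, B or C. In types A and B, the endomorphism $a$ is not a central scalar.
\end{prop}

\begin{proof}
For $\delta\in D$, the operator $b_\delta:x\mapsto b(x\delta)\delta^*$ is an alternator, since $[x,b_\delta x]=[x\delta,b(x\delta)]$. By Lemma \ref{lemma:unique},
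$$b_\delta=N(\delta)\,b+R_{\lambda(\delta)}\qquad\text{for unique }N(\delta)\in\F\text{ and }\lambda(\delta)\in\Lambda.$$
The map $N$ is a quadratic form with $N(1)=1$. It is multiplicative, because $(b_\delta)_{\delta'}=b_{\delta'\delta}$ and this operation preserves the trivial alternators. So $N$ is nonisotropic, and $D$ is a composition algebra with norm $N$.

Multiplying on the right by $(\delta^*)^{-1}$ gives \eqref{eq:semi}, with $\kappa(\delta)\delta^*=\lambda(\delta)$. Identity \eqref{eq:semi} implies that $\kappa$ is $\F$-linear and that $\kappa(\delta\delta')=\kappa(\delta)\rho(\delta')+\delta\kappa(\delta')$. A derivation of a separable algebra with values in a bimodule is inner, so $\kappa(\delta)=\delta\mu-\mu\rho(\delta)$ for some $\mu\in D$. Then $b-R_\mu$ is $\rho$-semilinear. If the involution is the standard one, this says that $b$ is of type A.

Otherwise $e>1$. Set $\nu:=\mu+\mu^*$. Since $\lambda(\delta)=\delta\mu\delta^*-N(\delta)\mu$ lies in $\Lambda$, we have $\delta\nu\delta^*=N(\delta)\nu$. Polarizing at $1$ gives $\delta\nu+(\delta\nu)^*\in\F\nu$ for all $\delta$, and $e>1$ forces $\nu=0$. Thus $\mu\in\Lambda$, so $R_\mu$ and $b$ are $\rho$-semilinear. This means that $b$ is of type B or C.

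If $a$ were a central scalar, $b$ would be some $R_\lambda$, and \eqref{eq:polar} would give $\lambda\in\Lambda$.
\end{proof}

\subsection{A factorization lemma}

The next result plays the part of the factorization lemmas of \cite{Atkinson,symplectic}.

\begin{lemma}[Factorization Lemma]\label{lemma:factor}
Let $b$ be a nontrivial alternator. Then $Y(\bx)$ is spanned by $b\bx$ and $\bx\Lambda$, and $\bx,b\bx$ are linearly independent over $D$.

Moreover, let $\varpi:U\to V$ be an $\F$-linear surjection, and let $c:U\to V$ be a homogeneous quadratic polynomial map with $[\varpi h,c(h)]=0$ identically. Then
$$c(h)=\ell(h)\,b(\varpi h)+(\varpi h)\lambda(h)$$
for some linear maps $\ell:U\to\F$ and $\lambda:U\to\Lambda$.
\end{lemma}

\begin{proof}
Over $\ov\F$, let $\Sigma$ be the set of vectors $v$ for which the map $(\ell,\lambda)\mapsto\ell\,bv+v\lambda$ on $(\F\oplus\Lambda)\otimes\ov\F$ is not injective. We claim that $\Sigma$ has codimension at least $2$.

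If $\Lambda=0$, then $\Sigma=\Ker b$, and $\rk_\F b\geq2$.

If $d=2$ and $\Lambda\neq0$, then $b$ is $D$-linear and nonscalar. Write $V\otimes\ov\F=U_1\oplus U_2$ according to $D\otimes\ov\F=\ov\F\times\ov\F$. For $v\in\Sigma$, each of the two components of $v$ lies in an eigenspace of $b$, and $b$ is nonscalar on both $U_1$ and $U_2$.

If $d=4$, write $V\otimes\ov\F=U_0^2$ with $\dim U_0=2n\geq4$. The algebra $D\otimes\ov\F=\mathrm M_2(\ov\F)$ acts by mixing the two components, and $a$ acts through a nonscalar endomorphism of $U_0$. Let $(v_1,v_2)\in\Sigma$. Either $v_1,v_2$ are dependent, a condition of codimension $2n-1$, or they span an $a$-stable plane. In the latter case, either both lie in eigenspaces of $a$, a condition of codimension at least $2$, or one of them, say $v_1$, does not. Then $v_2$ is in the span of $v_1$ and $av_1$, a condition of codimension $2n-2$.

This proves the claim. With Proposition \ref{prop:descent}(i), it yields the first statement. Hence $c$ has the required form for unique rational maps $\ell$ and $\lambda$, which are homogeneous of degree $1$. By Cramer's rule they have no pole outside $\varpi^{-1}(\Sigma)$. That set has codimension at least $2$, so they are polynomial.
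\end{proof}

\section{The key step: constructing an alternator}\label{section:key}

\begin{prop}\label{prop:key}
Let $\calS$ be irreducible and optimal, with $n\geq4$. Then $S$ has a nontrivial alternator. Moreover, the radical of $S_x$ has dimension $2$ for some good vector $x$.
\end{prop}

\subsection{Setting things up}

Let $x$ be good, let $y\in Y(x)\smallsetminus x\Lambda$, and let $\sum y_k$ be an expansion of $y$. Put $P:=xD\oplus yD$, and denote classes modulo $P$ by a bar. By Proposition \ref{prop:descent}, $\ov S:=S_x$ is the translation space of an optimal space on $\ov V:=V/P$, of rank $n-2\geq2$. Let $\ov Y$ be the analogue of $Y$ for $\ov S$. From now on $h$ is a generic vector of $V$, so $\ov h$ is generic in $\ov V$. Evaluating \eqref{eq:taylor} on $S_x$ gives
\begin{equation}\label{eq:bar}
\ov{y_k(h)}\in\ov Y(\ov h)\qquad(k\geq0).
\end{equation}

Suppose that $y_k(h)=x\alpha+y\beta$ for some $k$ and some $D$-valued polynomials $\alpha,\beta$ in $h$. Then
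$$[h,y_k(h)]=[h\alpha^*,x]+[h\beta^*,y]=[x,h\alpha^*-y_1(h\beta^*)],$$
by \eqref{eq:taylor} in degree $1$. Since $Y(x)\subseteq P$, relation \eqref{eq:taylor} now gives
\begin{equation}\label{eq:next}
y_{k+1}(h)\equiv y_1(h\beta^*)-h\alpha^*\pmod P.
\end{equation}

\begin{claim}\label{claim:nonflat}
Whatever the choice of $y$ and of its expansion, $y_1(V)\not\subseteq P$.
\end{claim}

\begin{proof}
Otherwise write $y_1(h)=x\alpha+y\beta$. By \eqref{eq:bar} and \eqref{eq:next}, the vector $\ov h\alpha^*$ belongs to $\ov Y(\ov h)\cap\ov hD=\ov h\Lambda$. So $\alpha$ takes its values in $\Lambda$, and $[h,y]=-[x,y\beta]$. Thus $[V,y]\subseteq[x,yD]$. The latter space has dimension at most $d-1$ because $[x,y]=0$. By Corollary \ref{cor:small}, $yD$ is adapted, a contradiction.
\end{proof}

\subsection{Discarding the degenerate case}

\begin{claim}\label{claim:radical}
The good vector $x$ can be chosen so that the radical of $\ov S$ is zero.
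\end{claim}

\begin{proof}
By Corollary \ref{cor:small} we may assume that $D=\F$. Suppose that the radical of $S_x$ contains a vector $z\notin P$, and put $P':=P\oplus\F z$.

\smallskip\noindent\textbf{Case 1: $n\geq5$.} The line $\ov Y(\ov h)$ is spanned by $\ov z$, so all the $y_k$ take their values in $P'$. Dividing the expansion by its coefficient on $y$, we may assume that $y_k=\alpha_kx+\varphi_kz$ for $k\geq1$. Claim \ref{claim:nonflat} gives $\varphi_1\neq0$. Every bracket with $z$ vanishes on $S_x$, so there is a linear map $g:V\to V$ with $[h,z]=-[x,g(h)]$. Then \eqref{eq:taylor} reads
\begin{equation}\label{eq:rankone}
y_{k+1}(h)\equiv\varphi_k(h)g(h)-\alpha_k(h)h\pmod{\F y}\qquad(k\geq1).
\end{equation}

For $k=1$ this shows that $\alpha_1(v)v\in P'$ for all $v\in\Ker\varphi_1$. As $n\geq5$, the hyperplane $\Ker\varphi_1$ is not included in $P'$, so $\alpha_1$ vanishes on it. After adding a multiple of $x$ to $z$, and adjusting $g$, we may thus assume that $\alpha_1=0$. Now \eqref{eq:rankone} gives $g(V)\subseteq P'$, say $g\equiv\alpha x+\psi z$ modulo $\F y$, and it gives $\alpha_2=\varphi_1\alpha$. For $k=2$ it shows that $\alpha_2(h)h\in P'$, whence $\alpha=0$. We have obtained
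$$[h,y]=-\varphi_1(h)[x,z]\qquad\text{and}\qquad[h,z]=-\psi(h)[x,z].$$
So $W:=\F y\oplus\F z$ satisfies $\dim[W,V]\leq1=\omega(2)$. It is totally isotropic by Corollary \ref{cor:small}(i), and adapted by Lemma \ref{lemma:test}. This is a contradiction.

\smallskip\noindent\textbf{Case 2: $n=4$.} Here $S_x$ is spanned by $\xi_1\otimes\xi_1$ for a linear form $\xi_1$ with $\xi_1(x)=0$. The product of minors that detects good vectors has degree $5$, and $|\F|>6$, so there is a good $x'$ with $\xi_1(x')\neq0$. If $x'$ also fails, then $S$ contains $\xi_2\otimes\xi_2$ for some $\xi_2$ independent of $\xi_1$. Let $s\in\calS$, and let $(g_{ij})$ be the Gram matrix of $(\xi_1,\xi_2)$ for the inverse form of $s$. Then
$$\frac{\det(s+t_1\xi_1\otimes\xi_1+t_2\xi_2\otimes\xi_2)}{\det s}=1+g_{11}t_1+g_{22}t_2+(g_{11}g_{22}-g_{12}^2)t_1t_2.$$
This has no zero in $\F^2$, so all the $g_{ij}$ vanish. Hence $\Ker\xi_1\cap\Ker\xi_2$ is its own orthogonal for every $s\in\calS$, which contradicts irreducibility.
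\end{proof}

\subsection{Linearizing the expansion}

Fix $x$ as in Claim \ref{claim:radical}. Polarizing \eqref{eq:bar} for $k=1$ shows that $\ov{y_1(P)}$ lies in the radical of $\ov S$. So $y_1$ induces an operator $\ov b$ of $\ov V$, which is an alternator of $\ov S$. If we had $\ov b=R_\lambda$ with $\lambda\in\Lambda$, the expansion $y(h)-(x+h)\lambda$ of $y-x\lambda$ would contradict Claim \ref{claim:nonflat}. Thus $\ov b$ is nontrivial, and Section \ref{section:alternators} applies to $\ov S$ and $\ov b$.

By \eqref{eq:bar} and the Factorization Lemma, $\ov{y_2(h)}=\ell(h)\ov b(\ov h)+\ov h\lambda(h)$ for linear maps $\ell:V\to\F$ and $\lambda:V\to\Lambda$. Replace $y(h)$ with
$$(1-\ell(h))\,y(h)-(x+h)\lambda(h).$$
This is again an expansion of $y$, with the same $\ov b$, and now $y_2(h)=x\alpha+y\beta$ for some $D$-valued polynomials $\alpha,\beta$. By \eqref{eq:next} and \eqref{eq:semi},
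$$\ov{y_3(h)}=\ov b(\ov h)\rho(\beta^*)+\ov h\,(\kappa(\beta^*)-\alpha^*).$$
This vector belongs to $\ov Y(\ov h)$. The first part of the Factorization Lemma therefore shows that $\beta$ takes its values in $\F$, so that $\kappa(\beta^*)=0$, and then that $\alpha$ takes its values in $\Lambda$. Hence $[x,y_2(h)]=0$, and \eqref{eq:taylor} gives
$$[h,y_1(h)]=0.$$
So $y_1$ is an alternator of $S$. It is nontrivial because $\ov b$ is. Proposition \ref{prop:key} is proved.

\section{From the alternator to the standard space}\label{section:end}

Let $\calS=s_0+S$ be irreducible and optimal, with $n\geq4$. By Propositions \ref{prop:key} and \ref{prop:composition}, $D$ is a composition algebra and $S$ has a nontrivial alternator $b$ of type A, B or C. Thus $S\subseteq S_b$. Set $q(x):=\tau(s_0(x,bx))$. For a regular $x$, Lemma \ref{lemma:unique} gives $Y(x)=\F\,bx\oplus x\Lambda$. So by \eqref{eq:partner},
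\begin{equation}\label{eq:qreg}
q(x)\neq0\quad\text{for every regular vector }x.
\end{equation}

\subsection{The alternator is standard}

\begin{claim}\label{claim:rank}
A nonzero semilinear alternator $g$ has rank greater than $n/2$ over $D$. In particular $g^2\neq0$.
\end{claim}

\begin{proof}
Suppose that $W:=\im g$ has dimension $k\leq n/2$. By \eqref{eq:image}, Corollary \ref{cor:small}(i) and \eqref{eq:polar}, it is totally isotropic for $s_0$. Take a basis $(gz_1,\dots,gz_k)$ of $W$, and let $W_m$ be spanned by its first $m$ vectors. Modulo $[W_{m-1},V]$, the map $v\mapsto[gz_m,v]=-[z_m,gv]$ vanishes on $g^{-1}(W_{m-1})\oplus\F z_m$. Hence
$$\dim[W,V]\leq\sum_{m=1}^k\bigl((k-m+1)d-1\bigr)=\omega(k),$$
and $W$ is adapted by Lemma \ref{lemma:test}, a contradiction.
\end{proof}

\begin{claim}\label{claim:quadratic}
We may assume that $a(t-a)\in\F$ in type A, that $a^2\in\F$ in type B, and that $b^2\in\F^\times$ in type C.
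\end{claim}

\begin{proof}
\textbf{Type B.} By \eqref{eq:adj}, $x\mapsto a^2(x)i$ is an alternator. Lemma \ref{lemma:unique} gives $a^2\in\F+\F a$. Adding an element of $\F$ to $a$ changes $b$ by a trivial alternator, so we can complete the square.

\smallskip\noindent\textbf{Type A with $d>1$.} Set $c:=a(t-a)$. For $u\in S$ we have $u(x,cx)=u(ax,ax)\in\F$. So $R_\lambda c$ is an alternator for each $\lambda\in\Lambda$, and Lemma \ref{lemma:unique} gives $R_\lambda c=\ell a+R_\delta$ with $\ell\in\F$ and $\delta\in D$.

If $d=4$, choose $\lambda\notin\F$. In $\End_\F(V)=\End_D(V)\otimes D^{\mathrm{op}}$ the relation reads $c\otimes\lambda=\ell a\otimes1+1\otimes\delta$, which forces $c\in\F$.

If $d=2$, choose $\lambda\neq0$. Then $c\in\ell\lambda^{-1}a+D$, and $\ell\lambda^{-1}=\zeta-\zeta^*$ for some $\zeta\in D$. Replacing $(a,\mu)$ with $(a+\zeta,\mu-\zeta)$ leaves $b$ unchanged and turns $c$ into $c+(\zeta^*-\zeta)a+\zeta t+\zeta\zeta^*$, which lies in $D$. This new $c$ still satisfies $u(x,cx)\in\F$, so it lies in $\F$.

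\smallskip\noindent\textbf{Type C, or $D=\F$.} Here $\Lambda=0$ and $b$ is semilinear. If $D=\F$ we take $a=b$ and $\mu=0$. Since $[x,b^3x]=-[bx,b^2x]=0$, Lemma \ref{lemma:unique} gives $b^3\in\F b$. It suffices to show that $b$ is invertible.

Take $x$ as in Proposition \ref{prop:key}. By the Lifting Lemma, a basis of $S_x$ is a specialization of a family of elements of $S_\bx$. So the radical of $S_\bx$ has dimension at most $2$. This radical is $b$-stable by \eqref{eq:adj}, and it contains the independent vectors $\bx$ and $b\bx$. Hence $b^2\bx\in\bx D+(b\bx)D$.

Suppose that $b$ is singular. Reducing modulo $\im b$ gives $b^2\bx\in(b\bx)D$. So $b$ preserves every $D$-line of $\im b$, a space of dimension at least $3$ by Claim \ref{claim:rank}. It therefore acts there as a scalar $\beta$, and $\beta\neq0$ because $b^2\neq0$. This is impossible for an antilinear map. If $D=\F$, then $[bv,bw]=-\beta[v,bw]$ is both symmetric and skew-symmetric in $(v,w)$. So $\im b$ lies in the radical of $S$, which is impossible too.
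\end{proof}

From now on, the space $P_x:=xD+(bx)D$ is $b$-stable for every $x$. By \eqref{eq:adj}, $S_x$ consists of the forms of $S$ whose radical includes $P_x$. \emph{Thus $r(x)$ depends only on $P_x$.} In types A and B, let $p$ be the quadratic polynomial that annihilates $a$ according to Claim \ref{claim:quadratic}.

\begin{claim}
The operator $b$ is standard and $S=S_b$.
\end{claim}

\begin{proof}
If $p$ had a double root $r_0\in\F$, then $a-r_0$ in type A, or $R_i(a-r_0)$ in type B, would be a nonzero semilinear alternator with square zero. Claim \ref{claim:rank} excludes this.

We now exclude two further cases together: type A with $p$ irreducible over $\F$ but having a root in $D$, and type B with $p$ having distinct roots in $\F$. In these cases $(\F[X]/(p))\otimes D^{\mathrm{op}}$ is isomorphic to $D\times D$ or to $\mathrm M_2(\F[X]/(p))$. It is semisimple, and its simple modules have dimension $d$ over $\F$.

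Let $x$ be good. By Proposition \ref{prop:descent}(i) and Lemma \ref{lemma:unique}, it is not an eigenvector. So $P_x=v_1D\oplus v_2D$, with $av_m=v_m\lambda_m$ for some $\lambda_1,\lambda_2\in D$.

Every eigenvector $v$ satisfies $bv\in v\Lambda$. Indeed, write $av=v\lambda$, so that $p(\lambda)=0$. In type A this gives $\tau(\lambda)=t$, hence $\lambda+\mu\in\Lambda$. In type B it gives $\lambda\in\F$. So $q$ vanishes at all eigenvectors, and $\delta\mapsto q(v_1+v_2\delta)$ is an $\F$-linear form on $D$.

The vector $v_1+v_2\delta$ is an eigenvector exactly when $\lambda_2\delta-\delta\lambda_1=0$. The map $\delta\mapsto\lambda_2\delta-\delta\lambda_1$ is nonzero because $x$ is not an eigenvector. Its rank over $\F$ is at least $2$, since it is left $\F[\lambda_2]$-linear in type A and is a homothety in type B. Hence some $x'=v_1+v_2\delta$ satisfies $q(x')=0$ without being an eigenvector. Then $P_{x'}=P_x$, so $x'$ is regular, contradicting \eqref{eq:qreg}.

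In type A with distinct roots in $\F$, the inclusion $S\subseteq S_b$ and \eqref{eq:split} force $|n_1-n_2|\leq1$. So $b$ is standard in every case, and $S=S_b$ by Lemma \ref{lemma:dimSb}.
\end{proof}

\subsection{Completing the proof}

\begin{claim}
The form $q$ is nonisotropic.
\end{claim}

\begin{proof}
By Lemma \ref{lemma:dimSb} and \eqref{eq:qreg}, every nontrivial zero of $q$ is an eigenvector. In type A with no root in $D$ there is no eigenvector, and we are done.

In the remaining cases the polar form of $q$ is nondegenerate. In types B and C it equals $2\tau(s_+(x,by))$, where $s_+\in\calS$ satisfies \eqref{eq:plus}. In the split case, with roots $r_1,r_2$, the space $\calS$ contains an orthogonal sum $h_1\perp h_2$ of forms on the eigenspaces $V_1,V_2$, and the polar form is $(r_1-r_2)\,\tau\circ(h_1\perp-h_2)$.

Suppose that $q(v)=0$ with $v\neq0$. Then $vD$ is $b$-stable. If $z$ is outside the $\F$-hyperplane $q$-orthogonal to $v$, the line $z+\F v$ contains a zero of $q$, so $bz\in zD+vD$. But $b$ does not preserve every $D$-line of $V/vD$. Indeed, both eigenspaces survive there in the split case, $a$ is nonscalar there in type B, and $b$ is antilinear and invertible in type C.

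So the vectors $z$ with $bz\in zD+vD$ lie in a hypersurface, which can be taken to be a quadric when $D$ is commutative. This hypersurface and a hyperplane cannot cover $V$, because $|\F|>3$, and $\F$ is infinite when $D$ is noncommutative.
\end{proof}

Hence $\calS=\calS(b,q)$, and Theorem \ref{theo:main} is proved.

\begin{proof}[Proof of Theorem \ref{theo:refined}]
Modulo a trivial alternator, a standard $b$ can be taken semilinear with $b^2=\gamma\in\F^\times$. In type A one uses $a-t/2$. Since $a$ is not a central scalar, adding a nonzero trivial alternator destroys this normalization. By Lemma \ref{lemma:unique}, $\calS$ thus determines $b$ up to a factor in $\F^\times$, and up to sign once $\gamma$ is the chosen representative of its square class. It also determines its unique element $s_+$ satisfying \eqref{eq:plus}, and $\calS=s_+ +S_b$.

Make $V$ a right $B_\gamma$-module by $xj:=bx$. A direct computation shows that $H\mapsto\pi\circ H$ is a bijection from the Hermitian forms over $B_\gamma$ onto the forms satisfying \eqref{eq:plus}, with inverse
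$$H(x,y)=s_+(x,y)+\gamma^{-1}j\,s_+(bx,y).$$
Moreover $q(x)=\tau(\pi(H(x,x)j))$. The result follows from Theorems \ref{theo:standard} and \ref{theo:main}.
\end{proof}

\section{Division algebras of degree at least $3$}\label{section:degree3}

Let $D$ have degree $m\geq3$ over its center $Z$, and recall that $Z_0$ is the fixed field of the involution in $Z$. For an involution of the first kind, $m$ is a power of $2$ and $e\geq\binom m2[Z_0:\F]$. For one of the second kind, $e=m^2[Z_0:\F]$ (see \cite[\S2]{KMRT}). In both cases $e\geq6[Z_0:\F]$.

\begin{lemma}\label{lemma:generate}
Let $H$ be a linear hyperplane of $E$, and $u_0\in H\smallsetminus\{0\}$. Then $u_0^{-1}H$ generates the $\F$-algebra $D$.
\end{lemma}

\begin{proof}
Replacing the involution with $\delta\mapsto u_0^{-1}\delta^*u_0$ turns $E$ into $u_0^{-1}E$, so we may assume that $u_0=1$. Suppose that the division subalgebra $C$ generated by $H$ is proper. Then $5\leq\dim C\leq d/2$. Its orthogonal $C^\perp$ for $(\alpha,\beta)\mapsto\tau(\alpha\beta)$ is a nonzero $C$-bimodule, in which $\Lambda\cap C^\perp=(E+C)^\perp$ has codimension at most $1$.

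Let $c\in H$. If $z$ and $cz$ both lie in $\Lambda$, then $cz=-(cz)^*=zc$. So the elements of $C^\perp$ that commute with $c$ form a subspace of codimension at most $2$. This subspace is a vector space over a maximal subfield of $C$ containing $c$, and that field has dimension at least $\sqrt{\dim C}>2$. Hence $c$ commutes with all of $C^\perp$.

Thus $C$ centralizes $C^\perp$. As $C^\perp$ includes $Cz$ for some $z\neq0$, the algebra $C$ is commutative. The centralizer of the field $CZ$ has dimension at least $\dim C^\perp\geq d/2$, so $[CZ:Z]\leq2$. Therefore $e-1\leq\dim C\leq4[Z_0:\F]$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:degree3}]
By Theorem \ref{theo:main}, it suffices to show that an optimal space of rank $3$ is reducible. We use the notation of Section \ref{section:key}; relations \eqref{eq:bar} and \eqref{eq:next} remain valid. Identify $\ov V$ with $D$. Then $\ov S$ consists of the forms $(v,w)\mapsto v^*uw$, where $u$ ranges over a hyperplane $H$ of $E$. Its radical is zero, so $y_1$ induces an alternator $\ov b$ of $\ov S$ as before.

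For $u\in H$, let $L_u$ be the left multiplication by $u$. For the symmetric form $\tau(v^*w)$, the operator $L_u$ is selfadjoint and $L_u\ov b$ is skew-adjoint. So $\ov b$ commutes with $L_{u_0}^{-1}L_u$ for all $u,u_0\in H$ with $u_0\neq0$. By Lemma \ref{lemma:generate}, it commutes with all left multiplications. Hence $\ov b=R_\lambda$, and $\lambda\in\Lambda$ by \eqref{eq:polar}. Subtracting $(x+h)\lambda$ from the expansion, we may assume that $y_1(h)=x\alpha+y\beta$.

By \eqref{eq:bar} and \eqref{eq:next}, $\ov h\alpha^*\ov h^*$ lies in the orthogonal of $H$, which equals $\Lambda\oplus\F\mu$ for some $\mu\notin\Lambda$. Adding the conjugate gives
$$\ov h\,(\alpha+\alpha^*)\,\ov h^*=\varphi(h)\,(\mu+\mu^*)$$
for a cubic form $\varphi$. Since $\mu+\mu^*$ is invertible, $\varphi$ vanishes over $\ov\F$ whenever $\ov h$ is not a unit of $D\otimes\ov\F$. The nonunits form a hypersurface of degree $m[Z:\F]_{\mathrm{sep}}$. This degree is at least $4$, because $m\geq4$ or $Z/Z_0$ is separable quadratic. So $\varphi=0$, and $\alpha$ takes its values in $\Lambda$. As in the proof of Claim \ref{claim:nonflat}, it follows that $r(y)<d$, and $yD$ is adapted.
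\end{proof}

\end{document}
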